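\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}[1]{\mathbf{e}^{#1}}
\newcommand{\lan}{\left\langle}
\newcommand{\ran}{\right\rangle}
\newcommand{\llan}{\langle\!\langle}
\newcommand{\rran}{\rangle\!\rangle}
\newcommand{\tp}{\,\top\,}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
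\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Volumes of moduli spaces of holomorphic differentials
and sums of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Moduli spaces and their volumes}

Fix a genus $g>1$ and a partition $\mu=(\mu_1,\dots,\mu_s)$ of $2g-2$.
The points of the moduli space $\cH(\mu)$ are tuples
$(\Sigma,\omega,P_1,\dots,P_s)$, in which $\Sigma$ is a compact Riemann
surface of genus $g$ and $\omega$ is a holomorphic differential with
divisor $\sum\mu_i[P_i]$. Throughout the paper,
$$
m_i=\mu_i+1\,,\qquad N=2g+s-1=|m|+1\,,
$$
where $|\,\cdot\,|$ denotes the sum of the entries of a multi-index.
The class of $\omega$ in $H^1(\Sigma,\{P_i\};\C)\cong\C^N$ is a local
orbifold coordinate on $\cH(\mu)$. Let $\vol$ be the Lebesgue measure
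in these coordinates, scaled so that the classes with periods in
$\Z[i]$ form a lattice of covolume $1$.

\begin{definition}
The volume of the moduli space is the number
$$
\nu(\cH_1(\mu))=\vol\{\area\le 1\}\,,\qquad
\area=\frac i2\int_\Sigma\omega\wedge\overline\omega\,.
$$
\end{definition}

Eskin and Okounkov \cite{EO} found a formula for these volumes and
deduced that they lie in $\pi^{2g}\Q$, as Kontsevich and Zorich had
conjectured. The purpose of this paper is to prove their theorem by
elementary means. The Bloch--Okounkov theorem, theta functions and
quasimodular forms are replaced by one Riemann sum and one differential
equation for a polynomial.

\subsection{Cumulants and functions of partitions}

Let $\Pi(I)$ be the set of partitions of a finite set $I$ into blocks,
let $\ell(\al)$ be the number of blocks of $\al\in\Pi(I)$, and put
$\Pi_n=\Pi(\{1,\dots,n\})$. We write $Y_B$ for the subfamily
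$(Y_i)_{i\in B}$ of a family $(Y_i)$.

\begin{definition}
Let $Y_1,\dots,Y_n$ be random variables and let $\lan\,\cdot\,\ran$
denote expectation. The \emph{cumulants} $\kappa(Y_B)$ are the unique
numbers such that
\begin{equation}\label{mom}
\Big\langle\prod_{i\in I}Y_i\Big\rangle=
\sum_{\al\in\Pi(I)}\,\prod_{B\in\al}\kappa(Y_B)\,,
\qquad I\subset\{1,\dots,n\}\,.
\end{equation}
We also write $\lan Y_1|\dots|Y_n\ran$ for $\kappa(Y_1,\dots,Y_n)$.
\end{definition}

Take commuting variables $t_i$ with $t_i^2=0$ and put
$t_B=\prod_{i\in B}t_i$. Then \eqref{mom} says that
\begin{equation}\label{log}
\log\Big\langle\exp\sum_i t_iY_i\Big\rangle
=\sum_{B\ne\emptyset}t_B\,\kappa(Y_B)\,,
\end{equation}
where $\exp$ and $\log$ are finite sums. Thus cumulants are
multilinear, and they add when independent random vectors are added.

Our random object is a partition $\la$ of arbitrary size, taken with
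probability proportional to $e^{-h|\la|}$, where $h>0$. We use two
families of functions of $\la$.

\begin{definition}
For $k\ge2$, let $f_k(\la)$ be the scalar by which the sum of all
$k$-cycles acts in the irreducible representation $\la$ of the
symmetric group on $|\la|$ letters. Define $p_k(\la)$ by the Laurent
expansion
\begin{equation}\label{defp}
\e\la(x)=\sum_{i\ge1}e^{(\la_i-i+1/2)x}
=\frac1x+\sum_{k\ge0}p_k(\la)\,\frac{x^k}{k!}\,.
\end{equation}
We give $p_k$ the \emph{weight} $k+1$. For a partition $\eta$, the
monomial $p_\eta=\prod p_{\eta_i}$ then has weight
$\wt(\eta)=|\eta|+\ell(\eta)$.
\end{definition}

Since $\e\emptyset(x)=1/(2\sinh(x/2))$, the numbers $p_k(\emptyset)$ are
rational, and
\begin{equation}\label{pbar}
p_k(\la)-p_k(\emptyset)=
\sum_{i\ge1}\left[(\la_i-i+\tfrac12)^k-(-i+\tfrac12)^k\right].
\end{equation}
Both $f_k$ and $p_k$ grow at most polynomially in $|\la|$, so all their
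moments are finite.

\subsection{Statement of the theorem}

Define numbers $\fz(j)\in\pi^j\Q$ by
$$
\frac{\pi x}{\sin\pi x}=\sum_{j}\fz(j)\,x^j\,.
$$
Explicitly, $\fz(j)=(2-2^{2-j})\zeta(j)$ for even $j\ge0$, and
$\fz(j)=0$ otherwise.

\begin{definition}
For a multi-index $k=(k_1,\dots,k_n)$ of positive integers, put
\begin{multline}\label{elem}
\llan k\rran=|k|!\,\fz(|k|-n+2)\\
+\sum_{\substack{\al\in\Pi_n\\ \ell=\ell(\al)\ge2}}
(-1)^{\ell-1}(\ell-2)!\,\sum_{d}\,\prod_{B\in\al}
\frac{|k_B|!}{d_B!}\,\fz\big(|k_B|-|B|-d_B+1\big)\,,
\end{multline}
where $d=(d_B)_{B\in\al}$ runs over the families of nonnegative
integers with sum $\ell-2$.
\end{definition}

\begin{definition}
For $\al,\rho\in\Pi_n$, let $\Gamma(\al,\rho)$ be the bipartite graph
whose vertices are the blocks of $\al$ and the blocks of $\rho$, with
one edge for each $i=1,\dots,n$, joining the two blocks that contain
$i$. We write $\al\tp\rho$ if this graph is a tree.
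\end{definition}

Let $|\Aut\eta|$ be the product of the factorials of the multiplicities
of the parts of $\eta$. The following statement collects Propositions
1.6 and 3.2 and Theorems 6.7, 6.3 and 5.5 of \cite{EO}. All limits in
$h$ are taken as $h\to+0$.

\begin{theorem}[Eskin--Okounkov]\label{main}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] We have
$\lim h^N\lan f_{m_1}|\dots|f_{m_s}\ran=N!\,\nu(\cH_1(\mu))$.
\item[\textup{(b)}] For positive integers $k_1,\dots,k_n$, we have
$\lim h^{|k|+1}\lan p_{k_1}|\dots|p_{k_n}\ran=\llan k\rran$.
\item[\textup{(c)}] Let $\eta^1,\dots,\eta^s$ be nonempty partitions of
total weight $w$, let $k=(k_1,\dots,k_n)$ be their concatenation, and
let $\rho\in\Pi_n$ group the indices coming from the same $\eta^i$.
Then
$$
\lim h^{w-s+1}\lan p_{\eta^1}|\dots|p_{\eta^s}\ran
=\sum_{\al\tp\rho}\,\prod_{B\in\al}\llan k_B\rran\,.
$$
\item[\textup{(d)}] For $k\ge2$, the function $f_k$ is a polynomial in
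$p_1,p_2,\dots$ of the form
$$
f_k=\sum_{\wt(\eta)=k+1}\frac{(-k)^{\ell(\eta)-1}}{k\,|\Aut\eta|}\,
p_\eta+\textup{terms of smaller weight}\,.
$$
\end{itemize}
Consequently, with $k$ and $\rho$ as in \textup{(c)},
\begin{equation}\label{answer}
\nu(\cH_1(\mu))=\frac1{N!}
\sum_{\substack{\eta^1,\dots,\eta^s\\ \wt(\eta^i)=m_i+1}}\,
\prod_{i=1}^s\frac{(-m_i)^{\ell(\eta^i)-1}}{m_i\,|\Aut\eta^i|}\,
\sum_{\al\tp\rho}\,\prod_{B\in\al}\llan k_B\rran\,,
\end{equation}
and this number lies in $\pi^{2g}\Q$.
\end{theorem}

The difficulty is in part (b), which we prove in Section \ref{s3}. A
translation of the set $\{\la_i-i+\frac12\}$ by a suitable random
integer turns each $p_k$ into a sum of independent terms, so that the
cumulants become Riemann sums. Undoing the translation amounts, in the
limit, to solving $\partial_\tau W=-\frac12(\partial_yW)^2$. Formula
\eqref{elem} is the Taylor series of the solution.

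\subsection{Example: genus two}

We have $\fz(2)=\pi^2/6$ and $\fz(4)=7\pi^4/360$, whence
$$
\llan1\rran=\frac{\pi^2}6\,,\qquad \llan3\rran=\frac{7\pi^4}{60}\,,\qquad
\llan2,2\rran=24\,\fz(4)-4\,\fz(2)^2=\frac{16\pi^4}{45}\,.
$$
The top weight terms of $f_2$ and $f_3$ are $\frac12p_2$ and
$\frac13p_3-\frac12p_1^2$. Therefore
$$
\nu(\cH_1(2))=\frac{\frac13\llan3\rran-\frac12\llan1\rran^2}{4!}
=\frac{\pi^4}{960}\,,\qquad
\nu(\cH_1(1,1))=\frac{\frac14\llan2,2\rran}{5!}=\frac{\pi^4}{1350}\,.
$$

\subsection{Connection with earlier work}

The proof of (b) in \cite{EO} starts from the theorem of Bloch and
Okounkov \cite{BO}, which expresses the $n$-point function
$\lan\prod\e\la(x_i)\ran$ through determinants of theta functions.
After a modular transformation, the asymptotics of this function is
identified by its poles and a difference equation. The cumulants are
then extracted by a graph expansion and a count of spanning trees.

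Zagier \cite{Za} gave a short proof of the Bloch--Okounkov theorem.
Chen, M\"oller and Zagier \cite[Part II]{CMZ} gave a second proof of
(b), which is the closest to ours. They start from quasimodularity,
reprove the asymptotic formula for the $n$-point function, and rewrite
it as a formal Gaussian integral. The principle of least action then
gives the generating function of the numbers $\llan k\rran$ as a
critical value. Up to normalization, their function $\mathcal B$ is our
$\Phi$ in \eqref{Phi}. The volume recursion of \cite{CMSZ} builds on
these results. In our proof the $n$-point function is never computed,
and only the leading term of each sum is needed.

The ingredients that we use have the following sources. The
independence property, Lemma \ref{indep}, is the probabilistic form of
the Jacobi triple product. It was stated by Borodin
\cite[Corollary 2.6]{B}, and Betea and Bouttier \cite[Section 2]{BB}
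read off the limit shape of a random partition from it. In the language
of free fermions, the same summation over all charges appears in
\cite{D,KZ,O,CW}. The substitution \eqref{defW} is of Hopf--Cole type
\cite{H}, and the induction in Section \ref{solve} is Laplace's method
of proving the Lagrange series. What appears to be new is the
derivation of (b) from independence by removing the random translation.

The other three parts are proved in full, along known lines. The
interpretation of volumes by coverings in (a) is due to Kontsevich and
Zorich and to Eskin and Masur, see \cite{EO}; the cylinder coordinates
with which we justify it come from \cite{Zo}. Part (c) follows from (b)
as in \cite{EO}, by the formula of Leonov and Shiryaev \cite{LS}. Part
(d) is read off from a character formula of Frobenius, in the manner of
\cite[Section 3]{IO}.

In \cite{EO} the limits in Theorem \ref{main} appear as top
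coefficients of polynomials in $h^{-1}$ which approximate the cumulants
with exponentially small error. The Appendix recovers this refinement
from the same independence property. It is not used elsewhere.

\section{Coverings of a torus and volumes}\label{s2}

\subsection{Connected coverings as cumulants}

On the torus $T=\C/\Z[i]$, mark the points $z_j=j/s$, $j=1,\dots,s$.
Let $\CC_d(m)$ be the number of connected coverings of $T$ of degree
$d$ whose monodromy at $z_j$ is an $m_j$-cycle and which are unramified
elsewhere. Coverings are always counted with weight $1/|\Aut|$.

\begin{lemma}\label{cov}
We have $\sum_d\CC_d(m)\,e^{-hd}=\lan f_{m_1}|\dots|f_{m_s}\ran$.
\end{lemma}

\begin{proof}
Let $I\subset\{1,\dots,s\}$. By the classical formula of Frobenius and
Burnside, see \cite{D}, the number of possibly disconnected coverings
of degree $d$, with an $m_j$-cycle at $z_j$ for $j\in I$ and no other
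ramification, is $\sum_{|\la|=d}\prod_{j\in I}f_{m_j}(\la)$.

Such a covering consists of an unramified part and of ramified
components, whose sets of branch points form a partition of $I$. Its
automorphism group is the product of those of these pieces. Dividing by
the generating function $\sum_\la e^{-h|\la|}$ of the unramified parts,
we get
$$
\Big\langle\prod_{j\in I}f_{m_j}\Big\rangle
=\sum_{\al\in\Pi(I)}\,\prod_{B\in\al}\,\sum_d\CC_d(m_B)\,e^{-hd}\,.
$$
Now compare with \eqref{mom}.
\end{proof}

\subsection{Surfaces with a short saddle connection}

Coverings will be lattice points in $\cH(\mu)$. As this space is not
compact, we need to bound the number of lattice points near infinity.
Call a point of $\cH(\mu)$ \emph{integral} if all its relative periods
lie in $\Z[i]$. A \emph{saddle connection} is a straight segment which
has zeros of $\omega$ at its ends and nowhere else.

\begin{lemma}\label{thin}
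There is a constant $C=C(\mu)$ such that, for all $v\ne0$ and $D$, at
most $CD^{N-1}$ integral surfaces of area $\le D$ have a saddle
connection with period $v$.
\end{lemma}

\begin{proof}
Acting by $SL(2,\Z)$, we may assume that $v$ is a positive integer. An
integral surface covers $T$, so its $|m|$ horizontal saddle connections
cut it into horizontal cylinders. There are finitely many gluing
patterns. Fix one, with $r$ cylinders, and fix the saddle connection
that is to have length $v$.

The vector of lengths of the horizontal saddle connections lies in the
space $L\subset\R^{|m|}$ defined by the equality of the top and the
bottom of each cylinder. Adding one edge across each cylinder gives a
cell decomposition with vertices $P_j$, whose space of $1$-cocycles is
$L\oplus\R^r$. This space is $H^1(\Sigma,\{P_j\};\R)$, so
$\dim L=N-r$. Hence the lengths are determined by $N-r$ of them, one of
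which can be taken to be the prescribed nonzero length. The others are
integers between $1$ and $D$, which leaves at most $D^{N-r-1}$ choices.

A cylinder of circumference $l$ has $l$ possible twists and at most
$D/l$ possible heights. This gives at most $D^r$ further choices, and
these determine the surface.
\end{proof}

\subsection{Proof of part (a)}

Let $\cL\subset\cH(\mu)$ consist of the points whose absolute periods
lie in $\Z[i]$ and for which
$\int_{P_1}^{P_j}\omega\equiv z_j-z_1 \bmod \Z[i]$. The formulas
$\omega=\sigma^*dz$ and $\sigma(P)=z_1+\int_{P_1}^P\omega$ identify
$\cL$ with the set of coverings $\sigma$ counted by the $\CC_d(m)$. The
area becomes the degree, and the automorphism groups agree. Let $\nu_D$
be the measure which, for each $(\Sigma,\omega)\in\cL$, puts the mass
$D^{-N}/|\Aut|$ at $(\Sigma,\omega/\sqrt D)$. Then
$$
\nu_D\{\area\le1\}=D^{-N}\sum_{d\le D}\CC_d(m)\,.
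$$
In each orbifold chart, $\cL$ is a translate of the lattice $\Z[i]^N$.
Hence $\nu_D\to\vol$ on continuous functions of compact support, as
$D\to\infty$.

Let $K_\ep$ be the set of surfaces of area $\le1$ with no saddle
connection shorter than $\ep$. This set is compact by Masur's criterion
\cite{KMS,MT}. If $(\Sigma,\omega)\in\cL$, then $(\Sigma,s\omega)$ is
integral. There are at most $9s^2\ep^2D$ nonzero $v\in\Z[i]$ with
$|v|<s\ep\sqrt D$, so Lemma \ref{thin} gives
$$
\nu_D\big(\{\area\le1\}\setminus K_\ep\big)\le C'\ep^2\,,
$$
where $C'$ depends only on $\mu$. It follows that
\begin{align*}
\vol\{\area<1\}&\le\liminf\nu_D\{\area\le1\}\\
&\le\limsup\nu_D\{\area\le1\}\le\vol(K_\ep)+C'\ep^2<\infty\,.
\end{align*}
The set $\{\area=1\}$ has measure zero. Letting $\ep\to0$, we obtain
\begin{equation}\label{count}
\sum_{d\le D}\CC_d(m)\sim\nu(\cH_1(\mu))\,D^N\,.
\end{equation}
Finally, by Lemma \ref{cov}, \eqref{count} and dominated convergence,
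$$
h^N\lan f_{m_1}|\dots|f_{m_s}\ran
=\int_0^\infty h^N\sum_{d\le u/h}\CC_d(m)\,e^{-u}\,du
\;\longrightarrow\;N!\,\nu(\cH_1(\mu))\,.
$$
This proves (a).

\section{Limits of the elementary cumulants}\label{s3}

\subsection{Random translation of a partition}

For a set $S\subset\Z+\frac12$ and $a\in\Z+\frac12$, put
$$
\xi_a=\mathbf 1_{a\in S}-\mathbf 1_{a<0}\,.
$$
Call $S$ a \emph{Maya set} if only finitely many $\xi_a$ are nonzero.
Listing its elements in decreasing order, we see that a Maya set has
the form
$$
S=S(\la)+c\,,\qquad S(\la)=\{\la_i-i+\tfrac12\}_{i\ge1}\,,
$$
for a unique partition $\la$ and a unique integer $c$.

For real $y$, define $p_k(S+y)$ as in \eqref{defp}, by expanding
\begin{equation}\label{eS}
\e{S+y}(x)=\sum_{a\in S}e^{(a+y)x}=e^{(c+y)x}\,\e\la(x)
=\frac{e^{yx}}{2\sinh(x/2)}+\sum_a\xi_a\,e^{(a+y)x}\,.
\end{equation}
Thus
\begin{equation}\label{lin}
p_k(S+y)=b_k(y)+\sum_a\xi_a\,(a+y)^k\,,
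\end{equation}
where $b_k$ is a fixed polynomial with leading term $y^{k+1}/(k+1)$. By
\eqref{pbar} we have $\e\la(x)=x^{-1}+(|\la|-\frac1{24})x+O(x^2)$. The
coefficients of $x^0$ and $x^1$ in \eqref{eS} at $y=0$ therefore give
\begin{equation}\label{energy}
p_0(S)=c\,,\qquad \sum_a a\,\xi_a=|\la|+\frac{c^2}2\,.
\end{equation}

From now on, $c$ is a random integer, independent of the random
partition $\la$, with probability proportional to $e^{-hc^2/2}$, and
$S=S(\la)+c$.

\begin{lemma}[\cite{B}]\label{indep}
The events $a\in S$, where $a\in\Z+\frac12$, are independent. They have
probabilities $\phi(ha)$, where $\phi(u)=1/(1+e^u)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, the probability of a Maya set is proportional to
$\prod_ae^{-ha\xi_a}$. The product measure in the statement is carried
by Maya sets, by the Borel--Cantelli lemma. It gives them masses
proportional to the same product, because
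$\phi(u)/(1-\phi(u))=e^{-u}$.
\end{proof}

\subsection{Cumulants as Riemann sums}

Suppose that $Y$ equals $1$ with probability $\phi(u)$ and $0$
otherwise. Then $\frac{d}{dt}\log\lan e^{tY}\ran=\phi(u-t)$, so the
$n$-th cumulant of $Y$ is
$$
\phi_n(u)=(-1)^{n-1}\phi^{(n-1)}(u)\,.
$$
For $n\ge2$ this function decays exponentially at $\pm\infty$. The
substitution $v=e^u$ and Euler's beta integral give
\begin{equation}\label{beta}
\int_\R e^{xu}\phi_2(u)\,du=\int_0^\infty\frac{v^x\,dv}{(1+v)^2}
=\frac{\pi x}{\sin\pi x}\,,\qquad|\Re x|<1\,.
\end{equation}

\begin{definition}
Put $Z_r=0$ for $r<0$, and for $r\ge0$ put
\begin{equation}\label{defZ}
Z_r(y)=\int_\R\frac{(y+u)^r}{r!}\,\phi_2(u)\,du
=\sum_{d\ge0}\fz(r-d)\,\frac{y^d}{d!}\,.
\end{equation}
\end{definition}

The second equality follows from \eqref{beta}. We apply this to the
random variables
$$
X_k(y)=h^k\,p_k(S+y/h)=h^k\,b_k(y/h)+\sum_a\xi_a\,(y+ha)^k\,.
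$$

\begin{proposition}\label{riem}
For all integers $k_1,\dots,k_n\ge0$ and all real $y$,
$$
\lim h\lan X_{k_1}(y)|\dots|X_{k_n}(y)\ran=|k|!\,Z_{|k|-n+2}(y)\,.
$$
\end{proposition}

\begin{proof}
The terms of the series for $X_k(y)$ are independent. The series
converges in every $L^r$, $r<\infty$, because
$\|\xi_a\|_r\le e^{-h|a|/r}$. So cumulants can be computed term by
term. For $n\ge2$ the expression under the limit equals
$$
h\sum_a(y+ha)^{|k|}\,\phi_n(ha)\;\longrightarrow\;
\int_\R(y+u)^{|k|}\,\phi_n(u)\,du\,,
$$
and we integrate by parts $n-2$ times. For $n=1$ we get in the same way
$$
h\lan X_k(y)\ran\;\longrightarrow\;\frac{y^{k+1}}{k+1}
+\int_\R(y+u)^k\big(\phi(u)-\mathbf 1_{u<0}\big)\,du\,.
$$
Integrate by parts on each half-line. The boundary terms at $u=0$
cancel the first summand, and what remains is $k!\,Z_{k+1}(y)$.
\end{proof}

By \eqref{energy} we have $c=X_0(0)$. So the proposition also shows
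that the coefficients of the series
\begin{equation}\label{K}
K(x)=h\log\lan e^{cx}\ran=\sum_{j\ge1}\gamma_j\,\frac{x^j}{j!}
\end{equation}
satisfy $\gamma_j\to\fz(2-j)$. That is, $\gamma_2\to1$ and
$\gamma_j\to0$ for $j\ne2$.

\subsection{Removing the translation}

Fix positive integers $k_1,\dots,k_n$. We work with polynomials whose
coefficients lie in $\R[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. Both
$\partial$ and a prime denote the derivative in $y$. Consider the
generating functions for the cumulants before and after the
translation,
\begin{align*}
U_h(y)&=h\log\Big\langle\exp\sum_it_i\,h^{k_i}
p_{k_i}\big(S(\la)+y/h\big)\Big\rangle\,,\\
V_h(y)&=h\log\Big\langle\exp\sum_it_i\,X_{k_i}(y)\Big\rangle\,.
\end{align*}
These are polynomials in $y$ of degree at most $M=|k|+n$. By
\eqref{log}, the quantity in part (b) is
\begin{equation}\label{want}
h^{|k|+1}\lan p_{k_1}|\dots|p_{k_n}\ran=[t_1\cdots t_n]\,U_h(0)\,,
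\end{equation}
where the square brackets extract a coefficient. By Proposition
\ref{riem}, $V_h$ converges pointwise, and hence coefficientwise, to
\begin{equation}\label{Phi}
\Phi(y)=\sum_{B\ne\emptyset}t_B\,|k_B|!\,Z_{|k_B|-|B|+2}(y)\,.
\end{equation}

\begin{proposition}\label{flow}
There is a polynomial $W(\tau,y)$ such that
\begin{equation}\label{HJ}
\partial_\tau W=-\tfrac12\,(W')^2\,,\qquad W(0,y)=\Phi(y)\,,
\end{equation}
and $\lim U_h(y)=W(1,y)$.
\end{proposition}

\begin{proof}
Average first over $\la$ and then over $c$. By Taylor's formula and
\eqref{K},
$$
e^{V_h(y)/h}=\lan e^{U_h(y+hc)/h}\ran
=e^{K(h\partial)/h}\,e^{U_h(y)/h}\,.
$$
Hence, if we define $W_h(\tau,y)$ by
\begin{equation}\label{defW}
e^{W_h/h}=e^{-\tau K(h\partial)/h}\,e^{V_h/h}\,,
\end{equation}
then $W_h=V_h$ at $\tau=0$ and $W_h=U_h$ at $\tau=1$.

The coefficient of $t_B$ in $e^{V_h/h}$ has degree at most $|k_B|+|B|$
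in $y$, and $K(h\partial)$ lowers the degree. So the coefficient of
$t_B$ in \eqref{defW}, and then in $W_h$, is a polynomial in
$(\tau,y)$ of total degree at most $|k_B|+|B|\le M$. For the same
reason, only $\gamma_1,\dots,\gamma_M$ matter. Differentiating
\eqref{defW} and using
$e^{-W_h/h}\circ h\partial\circ e^{W_h/h}=h\partial+W_h'$, we get
\begin{equation}\label{exact}
\partial_\tau W_h=-\sum_{j=1}^M\frac{\gamma_j}{j!}\,
(h\partial+W_h')^j\cdot1\,.
\end{equation}

No negative power of $h$ occurs in \eqref{exact}. This equation
expresses the coefficient of $\tau^{r+1}$ in $W_h$ as a fixed
polynomial in $h$, the $\gamma_j$, and the $y$-derivatives of the
coefficients of $\tau^0,\dots,\tau^r$. Since $V_h$ and the $\gamma_j$
converge, induction on $r$ shows that $W_h$ converges coefficientwise
to a polynomial $W$. In the limit only the term $j=2$ survives, and
\eqref{exact} becomes \eqref{HJ}.
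\end{proof}

\subsection{Proof of part (b)}\label{solve}

Equation \eqref{HJ} gives $\partial_\tau W'=-W'W''$, and therefore
$$
\partial_\tau\,\frac{(W')^\ell}{\ell}
=-\partial\,\frac{(W')^{\ell+1}}{\ell+1}\,.
$$
By induction,
$\partial_\tau^{\ell-1}W=(-1)^{\ell-1}\,\partial^{\ell-2}(W')^\ell/\ell$
for all $\ell\ge2$. Taylor's formula in $\tau$ now yields
\begin{equation}\label{series}
\lim U_h=\Phi+\sum_{\ell\ge2}(-1)^{\ell-1}\,
\partial^{\ell-2}\,\frac{(\Phi')^\ell}{\ell!}\,.
\end{equation}
Since $Z_r'=Z_{r-1}$, we have
$$
[t_1\cdots t_n]\,\frac{(\Phi')^\ell}{\ell!}
=\sum_{\substack{\al\in\Pi_n\\ \ell(\al)=\ell}}\,\prod_{B\in\al}
|k_B|!\,Z_{|k_B|-|B|+1}(y)\,.
$$
At $y=0$, the operator $\partial^{\ell-2}$ takes $(\ell-2)!$ times the
coefficient of $y^{\ell-2}$. So, by \eqref{defZ}, the coefficient of
$t_1\cdots t_n$ in \eqref{series} at $y=0$ is the right-hand side of
\eqref{elem}. In view of \eqref{want}, this proves (b).

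\section{Wick's formula and weights}\label{s4}

\subsection{Proof of part (c)}

For any random variables $Y_1,\dots,Y_n$ and any $\rho\in\Pi_n$ with
blocks $\rho_1,\dots,\rho_s$, we have \cite{LS}
\begin{equation}\label{LS}
\Big\langle\prod_{i\in\rho_1}Y_i\,\Big|\dots\Big|
\prod_{i\in\rho_s}Y_i\Big\rangle
=\sum_{\substack{\al\in\Pi_n\\ \Gamma(\al,\rho)\text{ connected}}}\,
\prod_{B\in\al}\kappa(Y_B)\,.
\end{equation}
To see this, let $I$ in \eqref{mom} be a union of blocks of $\rho$.
Group the terms $\al$ according to the way in which the components of
the graph $\Gamma$ divide up these blocks. The result says that the
right-hand sides of \eqref{LS} satisfy the relations which define the
left-hand sides.

Take $Y_i=p_{k_i}$. By (b), the term $\al$ in \eqref{LS} equals
$$
h^{-|k|-\ell(\al)}\Big(\prod_{B\in\al}\llan k_B\rran+o(1)\Big)\,.
$$
A connected graph with $\ell(\al)+s$ vertices and $n$ edges satisfies
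$\ell(\al)\le n-s+1$, with equality exactly for trees. Since
$w=|k|+n$, this proves (c).

\subsection{Proof of part (d)}

Frobenius' formula for the character of a cycle, see
\cite[Example I.7.7]{M} and \cite[Section 3]{IO}, states that for every
partition $\la$
$$
f_k(\la)=-\frac1{k^2}\,[z^{-1}]\;
\frac{G(z)}{G(z-k)}\,\prod_{j=1}^k\big(z-j+\tfrac12\big)\,,\qquad
G(z)=\prod_{i\ge1}\frac{z+i-\frac12}{z-\la_i+i-\frac12}\,,
$$
where the expansion is at $z=\infty$. By \eqref{pbar},
$$
\frac{G(z)}{G(z-k)}=\exp\sum_{j\ge1}\frac{p_j-p_j(\emptyset)}{j}\,
\big(z^{-j}-(z-k)^{-j}\big)\,.
$$
Give $z$ the weight $1$. The exponent is then
$-k\sum_jp_j\,z^{-j-1}$, which has weight $0$, plus terms of negative
weight. The product over $j=1,\dots,k$ is $z^k$ plus terms of smaller
weight. Therefore $f_k$ is a polynomial in the $p_j$ of weight at most
$k+1$, and its part of weight $k+1$ is
$$
-\frac1{k^2}\,[z^{-k-1}]\,\exp\Big(-k\sum_{j\ge1}p_j\,z^{-j-1}\Big)\,.
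$$
Expanding the exponential proves (d).

\subsection{The volume formula and rationality}

Substitute (d) into (a) and expand by multilinearity. A cumulant with a
constant entry is bounded, and so contributes nothing to the limit. By
(c), a cumulant of $s$ nonconstant monomials of total weight $w$ is
$O(h^{-(w-s+1)})$. Here $w-s+1\le|m|+1=N$, with equality only if every
monomial has top weight. These terms give \eqref{answer}.

Every term of \eqref{elem} lies in $\pi^{|k|-n+2}\Q$. In \eqref{answer}
we have $\ell(\al)=n-s+1$ and $|k|+n=|m|+s$. So every term there is a
rational multiple of $\pi$ to the power
$$
|k|-n+2\ell(\al)=|m|-s+2=2g\,.
$$
This completes the proof of Theorem \ref{main}.

\begin{appendix}

\section{Asymptotics to all orders}

Poisson summation, used in place of Riemann sums, gives Theorem 4.7 of
\cite{EO}. Put
$$
F(x_1,\dots,x_n)=\Big\langle\prod_i\e\la(x_i)\Big\rangle\,,\qquad
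\cS_b(x)=\frac{\pi x^{b-1}}{\sin\pi x}\,,
$$
and write $x(B)=\sum_{i\in B}x_i$ and $\bar x=x_1+\dots+x_n$.

\begin{theorem}[Eskin--Okounkov]\label{all}
The function $F$ extends meromorphically to $\C^n$. As $h\to+0$,
$$
F(hx_1,\dots,hx_n)=e^{-h\bar x^2/2}\sum_{\al\in\Pi_n}h^{-\ell(\al)}
\prod_{B\in\al}\cS_{|B|}\big(x(B)\big)+O\big(e^{-1/h}\big)\,,
$$
uniformly on compact sets on which all $\cS_{|B|}(x(B))$ are finite.
\end{theorem}

\begin{proof}
The series $\sum_a\xi_a\,e^{hax}$ converges in $L^n$, locally uniformly
for $|x|<1/n$. This remains true after conditioning on $c=0$. So, for
$0<|x_i|<1/n$ and $h<2\pi$, the averages below are holomorphic and can
be expanded in Laurent series term by term. Assume for now that also
$\Re x_i>0$. By \eqref{eS}, \eqref{mom} and Lemma \ref{indep},
$$
\lan e^{hc\bar x}\ran F(hx_1,\dots,hx_n)
=\Big\langle\prod_i\e S(hx_i)\Big\rangle
=\sum_{\al\in\Pi_n}\,\prod_{B\in\al}\,\sum_ae^{ha\,x(B)}\phi_{|B|}(ha)\,.
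$$
For $0<\Re x<1$, the function $e^{ux}\phi_b(u)$ is a Schwartz function
of $u$. Its integral is $\cS_b(x)$, by \eqref{beta} and integration by
parts. Poisson summation gives
\begin{align*}
\sum_{a\in\Z+\frac12}e^{hax}\phi_b(ha)
&=\frac1h\sum_{j\in\Z}(-1)^j\,\cS_b\big(x+2\pi ij/h\big)\,,\\
\sum_{c\in\Z}e^{hcx-hc^2/2}
&=\sqrt{\frac{2\pi}h}\;e^{hx^2/2}\sum_{j\in\Z}e^{2\pi ijx-2\pi^2j^2/h}\,.
\end{align*}
The right-hand sides are meromorphic in $x\in\C$, which provides the
continuation. In both sums, the terms with $j\ne0$ contribute
$O(h^{-n}e^{-2\pi^2/h})$, uniformly for bounded $x$. The terms with
$j=0$ give the stated formula.
\end{proof}

\begin{remark}
Apply Cauchy's formula on the torus $|x_i|=1/(2n)$ to Theorem
\ref{all}. It shows that $\lan p_{k_1}\cdots p_{k_n}\ran/\prod k_i!$
is, up to an exponentially small error, the coefficient of
$\prod x_i^{k_i}$ in the main term taken at $x/h$. That coefficient is
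a polynomial in $h^{-1}$. The same therefore holds for all the
cumulants in Theorem \ref{main}, and the limits computed there are the
top coefficients of these polynomials.
\end{remark}

\end{appendix}

\end{document}
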